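\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Alg}{{\mathcal A}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\bix}{{\bm x}}
\newcommand{\bia}{{\bm a}}
\newcommand{\biq}{{\bm q}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Dynamical C*-algebras with polynomial interactions\\ have no vacuum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent {\bf Abstract.}
The dynamical C*-algebras of Buchholz and Fredenhagen assign a local net to
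every polynomial Lagrangian of a scalar field. Whether they carry vacuum states
has been an open problem since their introduction. It is shown that they never
do. In every spacetime dimension $d\geq 2$ and for every Lagrangian, the free
ones included, the spacelike translations act discontinuously in all
representations, and there is no representation on a separable Hilbert space.
In particular, the Fock representation of the free field does not extend to the
dynamical algebra. The cause is a pair of smooth quartic perturbations which
differ by a shift of the field that blows up in finite time. It is also proved
that the algebras are non-zero, and the directions along which the translations
can act continuously are determined: they are the timelike and lightlike ones
if the Lagrangian is not quadratic, and there are none otherwise.}

\section{Introduction}

In the algebraic approach to quantum field theory \cite{HK}, the construction
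of a model consists of two steps. One has to specify a net of local algebras,
and one has to find states on it which describe stable systems. Buchholz and
Fredenhagen \cite{BF} carried out the first step for an arbitrary polynomial
Lagrangian of a scalar field, in any number of dimensions. Their dynamical
algebra is generated by unitaries which stand for the scattering operators of
localized polynomial perturbations. These unitaries are subject to Bogolubov's
causal factorization rule and to an integrated Schwinger-Dyson equation. The
existence problem of quantum field theory was thereby turned into a question
about states. The answer was expected to depend on the dimension and the
interaction; for the $\phi^4$ theory, vacuum states were anticipated in two and
three dimensions \cite[Sect.~3.2]{BF}.

\medskip
The algebraic side of this program is by now well developed. The global
algebras of different Lagrangians are isomorphic, and a unitary Master Ward
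Identity yields the time slice property \cite{BDFR}. The framework has also
been applied to measurement theory \cite{GR}. Much less is known about
representations. In quantum mechanics, with bounded potentials, there is the
Schr\"odinger representation \cite{BFqm}. In two dimensions, local scattering
operators exist for particular stable interactions \cite{Wr,BaFR}. The closest
result to ours is that of \cite{BFkin}, where, for $d>2$, the perturbations of
at most second order in the field are represented on Fock space. The extension
to all polynomial perturbations is posed there as an open problem, and the
recent survey \cite[Sect.~10.5]{Rej} still describes the existence of vacuum
and thermal states as a problem of representation theory.

\medskip
In the present article we solve this problem in the negative, for all
Lagrangians and all dimensions $d\geq2$. No representation of a dynamical
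algebra is continuous under the translations in a spacelike direction. Hence
there are no vacuum states, no representations satisfying the spectrum
condition, and no equilibrium states with continuous spatial translations.
Neither are there representations on separable Hilbert spaces. The proofs use
only the defining relations, and they apply to the algebra of an arbitrarily
small region.

\medskip
The mechanism is classical. A quartic potential can have two inflection points,
and these can move infinitely far apart in finite time while the coefficients
of the potential remain smooth. We arrange that both points follow solutions of
the field equation. Expanding about either of them gives two smooth
perturbations. Before the blow-up, the Schwinger-Dyson relation identifies
them, and by causality this suffices to compare their scattering operators. The
quotient of these operators turns out to shift the field by a wave which is too
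singular to be a distribution. Such shifts are well known not to be
implementable on Fock space. Here they are inner.

\medskip
We complement this result by an existence theorem. If the Lagrangian is not
quadratic, there are representations in which the translations along a given
timelike or lightlike direction act continuously, in fact trivially. This
completes the list of directions for which continuity is possible. It also
shows that the defining relations are consistent, a fact which is presupposed
in \cite{BF} and of which we know no earlier proof.

\medskip
Our results do not contradict the existence of the $\phi^4$ theory in two and
three dimensions \cite{GJ}, and they do not bear on its triviality in four.
They show that the class of all polynomial perturbations is too large to be
represented together with any of these theories.

\medskip
The article has the following plan. In Sect.~2 we fix the classical setting and
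construct the singular shifts. Section~3 recalls the dynamical algebra and
states the results. They are proved in Sect.~4 for non-interacting Lagrangians
and in Sect.~5 in general. After a summary and outlook, an appendix supplies a
truncation of polynomials needed for the existence theorem.

\section{Classical field theory}

Let $\Mc=\RR^d$, $d\geq2$, be Minkowski space, with points $x=(t,\bix)$ and
wave operator $\square=\partial_t^2-\nabla^2$. The causal future and past of a
set are denoted by $J_\pm$, and $\Dc(\Mc)$ is the space of real test functions.
By a \emph{potential} we mean a polynomial
\[
 U(x,y)=\sum_{n=0}^N g_n(x)\,y^n
\]
with smooth real coefficients. Its shift by a smooth function $\xi$ is
$U^\xi(x,y)\doteq U(x,y+\xi(x))$. The space $\Fc$ consists of the functionals
$F[\phi]=\int\! dx\,U(x,\phi(x))$ on smooth real fields whose potentials have
coefficients in $\Dc(\Mc)$. The support of $F$ is the union of the supports of
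the $g_n$ with $n\geq1$, and two functionals \emph{agree} on an open set if
their difference has no support there. The shifted functional
$F^\xi[\phi]\doteq F[\phi+\xi]$ has the same support as $F$. It is defined as
soon as $\xi$ is smooth near that support. Linear functionals are written
$\phi(j)=\int\! dx\, j(x)\phi(x)$.

We say that $F_1$ is \emph{later} than $F_2$ if
$\supp F_1\cap J_-(\supp F_2)=\emptyset$. Since the supports are compact, this
is equivalent to their separation by a Cauchy surface, as required in
\cite{BF}. (For $\lambda<1$ close to $1$ and small $\varepsilon>0$, smooth out
the graph of
$\bix\mapsto\varepsilon+\max\{t'-\lambda|\bix-\bix'| : x'\in\supp F_2\}$.)

\medskip
The Lagrangians are those of \cite{BF},
\begin{equation}\label{e.L}
 L=\tfrac12\,\partial_\mu\phi\,\partial^\mu\phi+P(\phi)\,,
\end{equation}
where $P$ is any real polynomial with constant coefficients; it includes the
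mass term. For $\xi\in\Dc(\Mc)$, the relative action $\delta L(\xi)\in\Fc$ has
the potential
\begin{equation}\label{e.dL}
 -\,\square\xi\,(y+\xi/2)+P(y+\xi)-P(y)\,.
\end{equation}
We call $L$ \emph{interacting} if $\deg P\geq3$ and \emph{non-interacting}
otherwise. In the latter case we write $P''=-m^2$, where $m^2$ may be any real
number, and $D\doteq\square+m^2$. Then $\delta L(\xi)$ equals $-\phi(D\xi)$ up
to a constant. In the remainder of this section $L$ is non-interacting.

\subsection{Singular waves}

We use the coordinates $s=x_1-t$ and $v=x_1+t$. On functions of $s$ and $v$ one
has $\square=-4\,\partial_s\partial_v$.

\medskip\noindent
\textbf{Definition:} A \emph{singular wave} is a smooth function $u(s,v)>0$ on
the half space $s>0$ such that $Du=0$ and such that $k\doteq u^{-1/2}$,
extended by $0$ to $s\leq0$, is smooth on $\Mc$.

\medskip
If $m^2=0$, every smooth function $k(s)$ which vanishes for $s\leq0$ and is
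positive for $s>0$ gives a singular wave $u=k^{-2}$.

\begin{lemma}\label{l.wave}
Singular waves exist for every $m^2\in\RR$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{e.u}
 u(s,v)\doteq\sum_{n\geq1}\exp\Big(n-n^2s-\frac{m^2v}{4n^2}\Big)\,,\qquad s>0\,.
\end{equation}
Each term is annihilated by $D$, and the series converges locally uniformly
with all derivatives. Let $0<s\leq1$ and let $v$ range over a compact interval.
The $v$-dependent factors are then bounded above and below, uniformly in $n$.
Since $n-n^2s=1/(4s)-s\,(n-1/(2s))^2$, the term with $n=\lceil 1/(2s)\rceil$
gives $u\geq C^{-1}e^{1/(4s)}$. Each derivative multiplies the $n$-th term by a
factor of modulus at most $Cn^2$. For $n\leq2/s$ this is at most $4Cs^{-2}$,
and for $n>2/s$ one has $n-n^2s<-n$. Hence
$|\partial^\beta u|\leq C_\beta\,s^{-2|\beta|}\,u$ for all multi-indices
$\beta$. By the chain rule,
$|\partial^\beta u^{-1/2}|\leq C'_\beta\,s^{-2|\beta|}e^{-1/(8s)}$, which tends
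to $0$ as $s\searrow0$.
\end{proof}

\subsection{Singular shifts}

We fix a length $r>0$ and the bounded open region
\[
 \Wc\doteq\{x : 0<t<x_1,\ |\bix|<r\}\,.
\]
Part of its boundary lies in the null plane $s=0$, where singular waves
diverge. The next lemma shows that such a wave can be produced by a shift which
relates two everywhere smooth potentials.

\begin{lemma}\label{l.shift}
Let $u$ be a singular wave. There are an open set $\Omega\supset\Wc$ with
$J_-(\Omega)=\Omega$, a smooth function $\eta$ on $\Omega$, and potentials
$U,\widetilde U$ on all of $\Mc$, of degree at most four, such that
\begin{itemize}
\item[(i)] $\eta$, $U$ and $\widetilde U$ vanish for $t\leq-2r$, and $\eta=u$
on $\Wc$;
\item[(ii)] $U$ and $\widetilde U$ vanish outside of
$\{t\leq-r\}\cup\{v\leq0\}$;
\item[(iii)] $\widetilde U=U^\eta-(D\eta)\,(y+\eta/2)$ on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b$ be a smooth non-increasing function with $b(v)=0$ for $v\geq0$ and
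$b'(v)=-1$ for $v\leq-r$. Then $b(v)\geq-v-r$ for all $v$. We put
\[
 \Omega\doteq\{x : s+b(v)>0\}\,,\qquad
 \psi(x)\doteq u(s+b(v),v)\,,\quad x\in\Omega\,.
\]
Towards the past, $s$ does not decrease and $v$ does not increase, so
$J_-(\Omega)=\Omega$. Since $s+b(v)\geq-2t-r$, the set $\Omega$ contains the
half space $t\leq-r$. It also contains $\Wc$, where $v>0$ and hence $\psi=u$.

From $Du=0$ we get $D\psi=-4b'(v)\,u_{ss}(s+b(v),v)$, and $u=k^{-2}$ gives
$u_{ss}/u^2=6k_s^2-2kk_{ss}$. Therefore the functions
\[
 w\doteq\frac1\psi=k^2\,,\qquad
 g\doteq\frac{D\psi}{\psi^2}=-4\,b'(v)\,\big(6k_s^2-2kk_{ss}\big)\,,
\]
where $k$ and its derivatives are evaluated at $(s+b(v),v)$, extend smoothly to
$\Mc$. Moreover, $g=0$ for $v\geq0$. Consider the potentials
\begin{equation}\label{e.Upm}
 U_\pm(x,y)\doteq g(x)\,\big(\pm y^3-\tfrac12\,w(x)\,y^4\big)\,.
\end{equation}
On $\Omega$ we have $w\psi=1$, so
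\[
 (y+\psi)^3-\tfrac12\,w\,(y+\psi)^4
 =-y^3-\tfrac12\,w\,y^4+\psi^2\,(y+\psi/2)\,.
\]
Multiplication by $g$ yields the basic identity
\begin{equation}\label{e.basic}
 U_+^{\,\psi}-(D\psi)\,(y+\psi/2)=U_-\qquad\text{on }\Omega\,.
\end{equation}

It remains to switch these objects on. Let $\theta(t)\in[0,1]$ be smooth, equal
to $0$ for $t\leq-2r$ and to $1$ for $t\geq-r$. Put $\eta\doteq\theta\psi$ and
$U\doteq\theta U_+$, and define $\widetilde U$ on $\Omega$ by (iii). According
to \eqref{e.basic}, $\widetilde U=U_-$ on $\Omega\cap\{t>-r\}$. The open sets
$\Omega$ and $\{t>-r\}$ cover $\Mc$, so $\widetilde U$ extends to a potential
on $\Mc$ which equals $U_-$ for $t>-r$. Properties (i) and (ii) follow.
\end{proof}

\section{The dynamical C*-algebra}

\noindent
\textbf{Definition} \cite{BF}\textbf{:} The dynamical algebra $\Alg_L$ is the
universal C*-algebra generated by unitaries $S(F)$, $F\in\Fc$, with the
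relations
\begin{itemize}
\item[(D)] $S(F^\xi+\delta L(\xi))=S(F)\,S(\delta L(\xi))=S(\delta L(\xi))\,S(F)$
\ for $\xi\in\Dc(\Mc)$;
\item[(C)] $S(F_1+F_2+F_3)=S(F_1+F_3)\,S(F_3)^{-1}S(F_2+F_3)$ \ if $F_1$ is
later than $F_2$;
\item[(N)] $S(c)=e^{ic}\,1$ \ for the constant functionals $c\in\RR$.
\end{itemize}

The local algebra $\Alg_L(\Oc)$ is generated by the $S(F)$ with
$\supp F\subset\Oc$. The translations act by automorphisms
$\alpha_a(S(F))=S(F_a)$, where $F_a$ is obtained by translating the
coefficients of $F$ by $a\in\RR^d$. The relations have the same form in all
inertial coordinates with the given time orientation. Constants have empty
support, so $S(F+c)=e^{ic}S(F)$.

\subsection{Relative $S$-operators}

We need three familiar properties of Bogolubov's relative $S$-operators
\[
 S_F(G)\doteq S(F)^{-1}S(F+G)\,,
\]
cf.\ \cite{IS,BrF} and \cite[Sect.~5]{BF}.

\begin{lemma}\label{l.rel}
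Let $F,\widetilde F,G\in\Fc$ and $\xi\in\Dc(\Mc)$.
\begin{itemize}
\item[(i)] If $F$ and $\widetilde F$ agree near $J_-(\supp G)$, then
$S_F(G)=S_{\widetilde F}(G)$.
\item[(ii)] If $G$ is later than $F$, then $S_F(G)=S(F)^{-1}S(G)\,S(F)$.
\item[(iii)] $S_F(G)=S_{F^\xi+\delta L(\xi)}(G^\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $\widetilde F-F$ is later than $G$, so (C) gives
$S(\widetilde F+G)=S(\widetilde F)S(F)^{-1}S(F+G)$. Statement (ii) is (C) with
$F_3=0$. For (iii), apply (D) to $F$ and to $F+G$; the central factors
$S(\delta L(\xi))$ cancel.
\end{proof}

\subsection{States and representations}

Representations are understood to be unital and to act on non-zero Hilbert
spaces.

\medskip\noindent
\textbf{Definition:} A representation $\pi$ of $\Alg_L$ is \emph{continuous
along} $a\in\RR^d$ if $\tau\mapsto\pi(\alpha_{\tau a}(A))$ is continuous in the
weak operator topology for each $A\in\Alg_L$.

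\medskip
This condition involves neither implementing unitaries nor a restriction on the
spectrum. Our main result says exactly when it can be met.

\begin{theorem}\label{t.main}
Let $d\geq2$, let $L$ be any Lagrangian of the form \eqref{e.L}, and let
$a\neq0$.
\begin{itemize}
\item[(i)] Suppose that $a$ is spacelike or that $L$ is non-interacting. For
every non-empty open $\Oc\subset\Mc$ there are unitaries $A,T\in\Alg_L(\Oc)$
and real numbers $\tau_n\to0$ such that
\begin{equation}\label{e.main}
 T\,\alpha_{\tau_na}(A)\,T^{-1}=(-1)^n\,\alpha_{\tau_na}(A)\,,
 \qquad n=1,2,\dots
\end{equation}
No representation of $\Alg_L$ is continuous along $a$.
\item[(ii)] Suppose that $a$ is timelike or lightlike and that $L$ is
interacting. Then $\Alg_L$ has an irreducible representation $\pi$ with
$\pi\circ\alpha_{\tau a}=\pi$ for all $\tau\in\RR$.
\end{itemize}
\end{theorem}

The last sentence of (i) follows at once from \eqref{e.main}. If
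$\pi(\alpha_{\tau_na}(A))$ converged weakly to $\pi(A)$, the even and the odd
$n$ would give $\pi(A)=\pi(TAT^{-1})=-\pi(A)$, which is impossible for a
unitary.

\begin{theorem}\label{t.sep}
Let $d\geq2$ and let $L$ be of the form \eqref{e.L}. Then $\Alg_L\neq\{0\}$,
but no algebra $\Alg_L(\Oc)$ with $\Oc$ open and non-empty has a representation
on a separable Hilbert space. In particular, $\Alg_L$ has none.
\end{theorem}

Recall from \cite[Sect.~3.2]{BF} that a vacuum state is a pure, Poincar\'e
invariant state $\omega$ whose correlation functions are continuous under
Poincar\'e transformations and satisfy the spectrum condition.

\begin{corollary}\label{c.main}
Let $d\geq2$ and let $L$ be of the form \eqref{e.L}.
\begin{itemize}
\item[(i)] $\Alg_L$ has no vacuum state. It has no representation in which the
spatial translations are implemented by a strongly continuous unitary group.
\item[(ii)] $\Alg_L$ has no state $\omega$ whose expectation values
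$\omega(S(F_1)^{\pm1}\cdots S(F_n)^{\pm1})$ depend continuously on the test
functions entering in each $F_i$.
\item[(iii)] If $L$ is non-interacting, $\Alg_L$ has no ground state and no KMS
state at any finite temperature.
\item[(iv)] Let $L$ be the free Lagrangian of mass $m\geq0$, with $m>0$ if
$d=2$. No representation of $\Alg_L$ restricts on the Weyl operators of some
open region to one which is normal with respect to the Fock representation. In
particular, no multiple of the Fock representation extends to $\Alg_L$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\omega$ is invariant under the translations along $a$ and all functions
$\tau\mapsto\omega(A_1\alpha_{\tau a}(A_2))$ are continuous, then these
translations are implemented in the GNS representation by a strongly continuous
group. That representation is thus continuous along $a$. This applies to vacuum
states for all $a$, and to ground and KMS states for the time direction, so (i)
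and (iii) follow from Theorem~\ref{t.main}. In (ii), the unitaries
$\pi(S(F_{\tau a}))$ of the GNS representation would be weakly continuous in
$\tau$. They and their adjoints would then be strongly continuous, and $\pi$
would be continuous along every $a$. For (iv) we use that, in the
non-interacting case, the operator $A$ constructed in Sect.~4 is a Weyl
operator up to a phase. Its translates converge to it in the Fock
representation, hence also in every representation which is locally normal with
respect to it. This contradicts \eqref{e.main}.
\end{proof}

\section{Non-interacting theories}

Let $L$ be non-interacting. It was shown in \cite[Sect.~4]{BF} that the Weyl
operators shift the functionals by smooth solutions of the field equation. We
prove that quartic perturbations do the same for singular waves. In what
follows, $C$ denotes numerical constants, and $|x|$ is the Euclidean norm.

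\begin{proposition}\label{p.inner}
Let $u$ be a singular wave. There are $F,\widetilde F\in\Fc$ of degree at most
four, with supports in $|x|\leq Cr$, such that
$T\doteq S(\widetilde F)\,S(F)^{-1}$ satisfies
\begin{equation}\label{e.inner}
 T\,S(G)\,T^{-1}=S(G^u)\qquad\text{for all $G\in\Fc$ with $\supp G\subset\Wc$.}
\end{equation}
The proof uses relation {\rm(D)} only for test functions $\xi$ supported in
$t\geq-2r$.
\end{proposition}

\begin{proof}
Take $\Omega,\eta,U,\widetilde U$ from Lemma~\ref{l.shift}. Let $\chi\geq0$ be
a test function with support in $|x|\leq Cr$ which equals $1$ near the compact
set $J_-(\overline{\Wc})\cap\{t\geq-2r\}$. We define $F$ and $\widetilde F$ by
the potentials $\chi U$ and $\chi\widetilde U$.

Let $\supp G\subset\Wc$. The set $K\doteq J_-(\supp G)\cap\{t\geq-2r\}$ is
compact, and it lies in $\Omega$ because $J_-(\Omega)=\Omega$. Choose
$\zeta\in\Dc(\Omega)$ equal to $1$ near $K$, and put $\xi\doteq\zeta\eta$. This
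is a test function on $\Mc$ with support in $t\geq-2r$. Near $J_-(\supp G)$ we
have $\xi=\eta$, $\chi U=U$ and $\chi\widetilde U=\widetilde U$. By
Lemma~\ref{l.shift}(iii), the functionals $F^\xi+\delta L(\xi)$ and
$\widetilde F$ therefore agree near $J_-(\supp G)$. Furthermore, $G^\xi=G^u$,
since $\xi=u$ near $\supp G$. Parts (iii) and (i) of Lemma~\ref{l.rel} now give
\[
 S_F(G)=S_{F^\xi+\delta L(\xi)}(G^u)=S_{\widetilde F}(G^u)\,.
\]
The supports of $F$ and $\widetilde F$ lie in $\{t\leq-r\}\cup\{v\leq0\}$. This
set contains its own past and does not meet $\Wc$. So $G$ and $G^u$ are later
than $F$ and $\widetilde F$, and by Lemma~\ref{l.rel}(ii) the preceding
equality reads
\[
 S(F)^{-1}S(G)\,S(F)=S(\widetilde F)^{-1}S(G^u)\,S(\widetilde F)\,.
\]
This is \eqref{e.inner}.
\end{proof}

The test function $\xi$ depends on $G$ and grows beyond all bounds as the
support of $G$ approaches the plane $s=0$. The operator $T$, however, does not
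depend on $G$. For linear functionals we obtain
\begin{equation}\label{e.phase}
 T\,S(\phi(j))\,T^{-1}=\exp\Big(i\!\int\! dx\,j(x)\,u(x)\Big)\,S(\phi(j))\,,
 \qquad j\in\Dc(\Wc)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.main}(i) for non-interacting $L$]
We place the origin in $\Oc$ and take $r$ so small that all functionals used
below have support in $\Oc$. After a spatial rotation or reflection we have
$s(a)\neq0$. Replacing $a$ by $-a$ if necessary, we may assume $s(a)>0$.

Let $u=k^{-2}$ be a singular wave and let $T$ be as in
Proposition~\ref{p.inner}. Choose a test function $\rho\geq0$ with support in
$\{0<t<r,\ |\bix|<r\}$ which is positive at some point of the plane $s=0$. We
put
\[
 j\doteq\rho\,k\in\Dc(\Mc)\,,\qquad A\doteq S(\phi(j))\,,\qquad
 j_\tau(x)\doteq j(x-\tau a)\,.
\]
Since $j$ vanishes for $s\leq0$, we have $j_\tau\in\Dc(\Wc)$ for all small
$\tau>0$. For these $\tau$, equation \eqref{e.phase} gives
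\[
 T\,\alpha_{\tau a}(A)\,T^{-1}=e^{i\vartheta(\tau)}\,\alpha_{\tau a}(A)\,,
 \qquad\vartheta(\tau)\doteq\int\! dx\,j_\tau(x)\,u(x)\,,
\]
and $\vartheta$ is continuous. By Fatou's lemma,
\[
 \liminf_{\tau\searrow0}\,\vartheta(\tau)\geq\int_{s>0}\! dx\,
 \frac{\rho(x)}{k(x)}=\infty\,,
\]
because the smooth function $k$ is bounded by a multiple of $s$ on the part of
$\supp\rho$ where $s>0$. The intermediate value theorem provides
$\tau_n\searrow0$ with $e^{i\vartheta(\tau_n)}=(-1)^n$.
\end{proof}

The obstruction does not come from a quartic coupling of the wrong sign. For
the wave \eqref{e.u} one has $u_{ss}>0$, so $g\geq0$ in \eqref{e.Upm}, and
$w>0$ wherever $g>0$. At each spacetime point, the potential energy contributed
by $F$ or $\widetilde F$ is therefore either affine in the field or a quartic
polynomial which is bounded from below. What fails is the uniformity of this
bound.

\section{Interacting theories}

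\subsection{Spacelike translations and separability}

Let $L$ be arbitrary and let $L_0$ be the Lagrangian with $P=0$. We remove the
interaction by the retarded version of the interaction picture, cf.\
\cite[Sect.~5]{BF} and \cite[Sect.~2]{BDFR}. The switching function will depend
only on time, so that the spatial translations are preserved.

Let $\theta_0(t)$ be smooth, equal to $0$ for $t\leq-4r$ and to $1$ for
$t\geq-3r$. For $\chi\in\Dc(\Mc)$, let $V(\chi)\in\Fc$ have the potential
$-\chi\,\theta_0P$. We define
\[
 S_0(G)\doteq S_{V(\chi)}(G)\in\Alg_L\,,\qquad G\in\Fc\,,
\]
where $\chi=1$ near the compact set $J_-(\supp G)\cap\{t\geq-4r\}$. By
Lemma~\ref{l.rel}(i), the result does not depend on the choice of $\chi$.

\begin{lemma}\label{l.red}
The unitaries $S_0(G)$ satisfy {\rm(C)} and {\rm(N)}. They satisfy {\rm(D)} for
the Lagrangian $L_0$ whenever $\xi$ has support in $t>-3r$. Moreover,
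$\alpha_a(S_0(G))=S_0(G_a)$ for all $a=(0,\bia)$.
\end{lemma}

\begin{proof}
In each relation we use a single function $\chi$ for all functionals which
occur. Then (N) is clear, and (C) follows from (C) for $S$, with $F_3$ replaced
by $F_3+V(\chi)$. If $\chi\theta_0=1$ on $\supp\xi$, equation \eqref{e.dL}
shows that $V(\chi)^\xi+\delta L(\xi)=V(\chi)+\delta L_0(\xi)$. Hence
\[
 S_0(G^\xi+\delta L_0(\xi))
 =S(V(\chi))^{-1}S\big((V(\chi)+G)^\xi+\delta L(\xi)\big)
 =S_0(G)\,S(\delta L(\xi))\,.
\]
For $G=0$ this identifies $S_0(\delta L_0(\xi))$ with the central element
$S(\delta L(\xi))$, and (D) follows. Finally, a spatial translation leaves
$\theta_0$ invariant and maps a function $\chi$ admissible for $G$ to one
admissible for $G_a$.
\end{proof}

By this lemma, the proof of Proposition~\ref{p.inner} applies to $S_0$, with
$m^2=0$. So for every singular wave $u$ of the massless field there is a
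unitary $T\in\Alg_L$ such that
\begin{equation}\label{e.phase0}
 T\,S_0(\phi(j))\,T^{-1}=\exp\Big(i\!\int\! dx\,j(x)\,u(x)\Big)\,S_0(\phi(j))\,,
 \qquad j\in\Dc(\Wc)\,.
\end{equation}
All functionals entering here can be chosen with support in $|x|\leq Cr$,
independently of $u$. As before, we place the origin in the given region $\Oc$
and take $r$ so small that the operators belong to $\Alg_L(\Oc)$.

\begin{proof}[Proof of Theorem~\ref{t.main}(i) for spacelike $a$]
Choose inertial coordinates in which $a=(0,a_1,0,\dots,0)$ with $a_1>0$. Take
$j$ as in Sect.~4, with $m^2=0$, and put $A\doteq S_0(\phi(j))$. By
Lemma~\ref{l.red}, $\alpha_{\tau a}(A)=S_0(\phi(j_\tau))$. The argument of
Sect.~4, with \eqref{e.phase0} in place of \eqref{e.phase}, yields
\eqref{e.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sep}, except for $\Alg_L\neq\{0\}$]
Let $\rho_0,\rho_1,\dots\geq0$ be a locally finite smooth partition of unity on
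$(0,\infty)$ such that $\rho_0$ vanishes near $0$ and, for $n\geq1$, $\rho_n$
has compact support and equals $1$ near $2^{-n}r$. For $n\geq1$ choose
$j_n\in\Dc(\Wc)$ with $\int\! dx\,j_n=1$ and $\rho_n(s)=1$ on $\supp j_n$.

Suppose that $\pi$ represents $\Alg_L(\Oc)$ on a Hilbert space with a dense
sequence $\Psi_1,\Psi_2,\dots$. An uncountable family in a separable metric
space has members which are arbitrarily close to each other. So for each $n$
there are real numbers $\lambda_n\neq\lambda_n'$ such that
\[
 A_n\doteq S_0(\lambda_n\phi(j_n))^{-1}\,S_0(\lambda_n'\phi(j_n))
\]
satisfies $\|(\pi(A_n)-1)\Psi_l\|\leq1/n$ for $l\leq n$. Thus $\pi(A_n)\to1$
strongly.

Now choose $\varepsilon_n>0$ with $\varepsilon_n\|\rho_n\|_{C^n}\leq2^{-n}$ and
$\exp\big(i(\lambda_n'-\lambda_n)\,\varepsilon_n^{-2}\big)=-1$. The function
$k\doteq\rho_0+\sum_{n\geq1}\varepsilon_n\rho_n$, extended by $0$, is smooth on
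$\RR$ and positive on $(0,\infty)$. Hence $u=k(s)^{-2}$ is a singular wave, and
$\int\! dx\,j_nu=\varepsilon_n^{-2}$. According to \eqref{e.phase0}, the
corresponding unitary $T\in\Alg_L(\Oc)$ satisfies $TA_nT^{-1}=-A_n$ for all
$n$. In the representation $\pi$, the left hand side tends to $1$ and the right
hand side to $-1$. This is a contradiction.
\end{proof}

\subsection{Timelike and lightlike translations}

We turn to Theorem~\ref{t.main}(ii). Let $\deg P\geq3$ and, without loss of
generality, $a=(1,\bia)$ with $|\bia|\leq1$. For each integer $R\geq\deg P$ we
construct unitaries $S_R(F)$ which are invariant under the translations along
$a$, such that every single one of the defining relations holds for all large
$R$. As in prequantization, they permute classical solutions and attach to each
of them the exponential of its action. The classical dynamics is modified in
two ways. The potentials are truncated in order to prevent blow-up. And where
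the total potential is close to a shift of $P$, the field equation is deformed
into transport along~$a$.

Let $\Pi$ be the space of real polynomials of degree at most $R$. For functions
of one variable we write $Q^z(y)\doteq Q(y+z)$, and for polynomials we put
$|Q|\doteq\big(\sum_{l\geq2}Q^{(l)}(0)^2\big)^{1/2}$. The following lemma is
proved in the appendix.

\begin{lemma}\label{l.trunc}
There are smooth functions $(Q,y)\mapsto ZQ(y)$ on $\Pi\times\RR$,
$M:\Pi\to[0,1]$ and $h:\Pi\to\RR$ with $M(P)=1$ and $h(P)=0$, such that
\begin{itemize}
\item[(i)] $Z(Q+Q_1)=ZQ+Q_1$, $M(Q+Q_1)=M(Q)$ and $h(Q+Q_1)=h(Q)$ whenever
$\deg Q_1\leq1$;
\item[(ii)] $\sup_y|(ZQ)''(y)|\leq C_R\,(1+|Q|)$;
\item[(iii)] if $|Q^z|\leq R$ for all $z$ between $0$ and $z_0$, then
$Z(Q^{z_0})=(ZQ)^{z_0}$ and $M(Q^{z_0})=M(Q)$; if in addition $M(Q)\neq0$, then
$h(Q^{z_0})=h(Q)-z_0$.
\end{itemize}
\end{lemma}

\noindent
\textbf{The classical system.} Let $F\in\Fc$ have a potential $U$ of degree at
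most $R$, with constant term $g_0$. Put $Q_x\doteq P+U(x,\cdot\,)$, and regard
$M=M(Q_x)$ and $h=h(Q_x)$ as smooth functions on $\Mc$. For a pair of fields
$(\phi,p)$ we write $\hat\phi\doteq\phi-h$ and $\hat p\doteq p-\dot h$, and we
consider the first order Lagrangian
\begin{equation}\label{e.ell}
\begin{split}
 \ell_F(\phi,p)\doteq{}& p\,\dot\phi-\tfrac12\,p^2-\tfrac12\,|\nabla\phi|^2
 +ZQ_x(\phi)\\
 &+M\,\big(\tfrac12\,\hat p^2+\tfrac12\,|\nabla\hat\phi|^2
 +\hat p\;\bia\cdot\nabla\hat\phi-ZP(\hat\phi)\big)\,.
\end{split}
\end{equation}
Outside of $\supp F$ one has $M=1$ and $h=0$, so there
\begin{equation}\label{e.out}
 \ell_F(\phi,p)=p\,(\dot\phi+\bia\cdot\nabla\phi)+g_0\,.
\end{equation}
The Euler-Lagrange equations are
\begin{equation}\label{e.EL}
\begin{split}
 \dot\phi+M\,\bia\cdot\nabla\phi&=(1-M)\,p+f_1\,,\\
 \dot p+\nabla\cdot(M\bia\,p)&=\nabla\cdot\big((1-M)\nabla\phi\big)+f_2(x,\phi)\,,
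\end{split}
\end{equation}
where
\[
\begin{split}
 f_1&=M\,(\dot h+\bia\cdot\nabla h)\,,\\
 f_2&=(ZQ_x)'(\phi)-M\,(ZP)'(\phi-h)+\nabla\cdot\big(M(\nabla h+\bia\,\dot h)\big)\,.
\end{split}
\]
Both functions are smooth and vanish for $x\notin\supp F$. By
Lemma~\ref{l.trunc}(ii), $f_2$ is Lipschitz in $\phi$, uniformly on
$\Mc\times\RR$.

We rely on the linear theory of symmetric hyperbolic systems \cite{Fr},
\cite[Ch.~2]{BS}. It concerns operators
$\partial_t+\sum_iA_i(x)\partial_i+B(x)$ whose matrix coefficients are smooth
and bounded with all derivatives, the $A_i$ being symmetric. For data in the
Sobolev space $H^\sigma$, $\sigma\in\RR$, and right hand sides in
$L^1_{\rm loc}(\RR,H^\sigma)$, the Cauchy problem has a unique solution in
$C(\RR,H^\sigma)$, which depends continuously on them. If
$\|\sum_i\nu_iA_i\|\leq1$ for all unit vectors $\nu$, the $L^2$ energy
inequality holds in truncated light cones.

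To apply this, replace $\nabla\phi$ in the second equation of \eqref{e.EL} by a
new variable $\biq$, and add the equations
\[
 \dot q_i+M\,\bia\cdot\nabla q_i+(\partial_iM)\;\bia\cdot\biq
 =\partial_i\big((1-M)\,p+f_1\big)\,.
\]
The system for $(\phi,p,\biq)$ is symmetric hyperbolic. The eigenvalues of its
symbol are $M\,\bia\cdot\nu$ and $M\,\bia\cdot\nu\pm(1-M)$, which have modulus
at most $1$. Its nonlinear term is globally Lipschitz on $L^2$, so Picard
iteration gives unique global solutions in $C(\RR,L^2)$. The difference
$\biq-\nabla\phi\in C(\RR,H^{-1})$ solves the added equations with right hand
side $0$; it therefore vanishes if it does so initially. Consequently,
\eqref{e.EL} has a unique solution in $C(\RR,X)$ for all Cauchy data in
\[
 X\doteq H^1(\RR^{d-1})\oplus L^2(\RR^{d-1})\,.
\]
Applying the energy inequality and Gronwall's lemma to differences of
solutions, we also obtain the usual domain of dependence: solutions for $F$ and
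$F+H$ which coincide at early times coincide outside of $J_+(\supp H)$, and
likewise with future and past exchanged.

\medskip\noindent
\textbf{The unitaries.} By \eqref{e.out}, a solution $z=(\phi,p)$ has the form
$z^{\rm in}(\bix-t\bia)$ at early times and $z^{\rm out}(\bix-t\bia)$ at late
times. The map $z^{\rm in}\mapsto z^{\rm out}$ is a bijection of $X$. The
density $\ell_F(z)$ is locally integrable, since $\dot\phi,\nabla\phi,p$ are
locally square integrable and $ZQ_x$, $ZP$ grow at most quadratically. It
equals $g_0$ outside of $\supp F$. We can therefore define a unitary on the
Hilbert space with orthonormal basis $\{\delta_z : z\in X\}$ by
\[
 S_R(F)\,\delta_{z^{\rm in}}\doteq
 \exp\Big(i\!\int\! dx\;\ell_F(z)\Big)\,\delta_{z^{\rm out}}\,.
\]
If the degree of $F$ exceeds $R$, we put $S_R(F)\doteq1$. Relation (N) is
evident. Translating $F$ and $z$ along $a$ changes neither $z^{\rm in}$ and
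$z^{\rm out}$ nor the integral, hence
\begin{equation}\label{e.inv}
 S_R(F_{\tau a})=S_R(F)\,,\qquad\tau\in\RR\,.
\end{equation}

\medskip\noindent
\textbf{The causal relation.} Let $F_1,F_2,F_3$ have degree at most $R$ and let
$F_1$ be later than $F_2$. Let $z_2$ be any solution for $F_2+F_3$. Let $z_0$
be the solution for $F_3$ with $z_0^{\rm out}=z_2^{\rm out}$, and let $z_1$ be
the solution for $F_1+F_3$ with $z_1^{\rm in}=z_0^{\rm in}$. Then $z_2=z_0$ on
$\Mc_+\doteq\Mc\setminus J_-(\supp F_2)$ and $z_1=z_0$ on
$\Mc_-\doteq\Mc\setminus J_+(\supp F_1)$. These two open sets cover $\Mc$. So
$z\doteq z_1-z_0+z_2$ equals $z_1$ on $\Mc_+$ and $z_2$ on $\Mc_-$. It follows
that $z$ is a solution for $F_1+F_2+F_3$, with $z^{\rm in}=z_2^{\rm in}$ and
$z^{\rm out}=z_1^{\rm out}$. On each of the two sets we have
\[
 \ell_{F_1+F_2+F_3}(z)=\ell_{F_1+F_3}(z_1)-\ell_{F_3}(z_0)+\ell_{F_2+F_3}(z_2)\,.
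\]
Integration gives (C) for $S_R$.

\medskip\noindent
\textbf{The dynamical relation.} Let $F\in\Fc$, $\xi\in\Dc(\Mc)$ and
$\widetilde F\doteq F^\xi+\delta L(\xi)$. By \eqref{e.dL}, the polynomials
belonging to $\widetilde F$ are
$\widetilde Q_x=Q_x^{\,\xi(x)}-\square\xi(x)\,(y+\xi(x)/2)$. For large $R$ the
degree of $F$ is at most $R$, and $|Q_x^{\,z}|\leq R$ for all $x$ and all
$|z|\leq\sup|\xi|$. Lemma~\ref{l.trunc} then gives
\[
 Z\widetilde Q_x=(ZQ_x)^{\xi(x)}-\square\xi\,(y+\xi/2)\,,\qquad
 \widetilde M=M\,,
\]
and $\widetilde h=h-\xi$ on the open set where $M\neq0$. Thus the second line
of \eqref{e.ell} takes the same value for $F$ at $(\phi+\xi,p+\dot\xi)$ as for
$\widetilde F$ at $(\phi,p)$. From the first line we obtain
\[
 \ell_F(\phi+\xi,\,p+\dot\xi)-\ell_{\widetilde F}(\phi,p)
 =\partial^\mu\big((\phi+\xi/2)\,\partial_\mu\xi\big)\,.
\]
This is a divergence with compact support. Hence
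$(\phi,p)\mapsto(\phi+\xi,p+\dot\xi)$ maps the solutions for $\widetilde F$
onto those for $F$, preserving the asymptotic data and the action. So
$S_R(\widetilde F)=S_R(F)$ for large $R$. In particular,
$S_R(\delta L(\xi))=1$ for large $R$, and (D) follows.

\begin{proof}[Proof of Theorem~\ref{t.main}(ii) and of $\Alg_L\neq\{0\}$]
Consider the C*-algebra of bounded sequences of operators on our Hilbert space,
indexed by $R$, modulo the sequences tending to $0$ in norm. It is non-zero.
The classes of the sequences $(S_R(F))_R$ are unitaries in it which satisfy
(D), (C) and (N). They define a unital homomorphism $\gamma$ on $\Alg_L$, and
$\gamma\circ\alpha_{\tau a}=\gamma$ by \eqref{e.inv}. Composing $\gamma$ with
an irreducible representation of its range proves Theorem~\ref{t.main}(ii). In
particular, $\Alg_L\neq\{0\}$ for interacting $L$. For any two Lagrangians
$L,L'$ of the form \eqref{e.L} there is a unital homomorphism
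$\Alg_L\to\Alg_{L'}$ \cite[Sect.~5]{BF}. Taking $L'$ interacting, we conclude
that $\Alg_L\neq\{0\}$ for all $L$.
\end{proof}

For timelike $a$, the vector states of these representations are ground states
with vanishing Hamiltonian. They are of no physical use, but they show that
Corollary~\ref{c.main}(iii) does not extend to interacting Lagrangians without
a continuity requirement in space.

\section{Summary and outlook}

The dynamical algebras of \cite{BF} are non-zero, yet for $d\geq2$ none of them
has a vacuum state, a representation with continuous spatial translations, or a
separable representation. The dimension, the mass and the coupling constants
play no role in this conclusion.

The obstruction cannot be removed by adding generators or relations. The
on-shell algebra, the algebra with kinetic perturbations \cite{BFkin}, and the
quotients defined by the unitary Master Ward Identity \cite{BDFR} contain, on
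Minkowski space, unitaries satisfying (D), (C) and (N). Each of their
representations thus induces one of $\Alg_L$, to which
Theorems~\ref{t.main}(i) and~\ref{t.sep} apply. Nor is there a conflict with
perturbation theory \cite{EG}. The shift $\psi$ is the inverse ratio of two
coupling functions and is invisible in an expansion in their powers.

\medskip
Any remedy has to restrict the class of perturbations. A mere bound on the
degree is of little help: our proofs use only functionals of degree at most
$\max(4,\deg P)$. For free fields, degree two is compatible with the Fock
vacuum \cite{BFkin}; we have not decided the case of degree three.

For an interacting Lagrangian with a stable potential, a natural choice is the
class of perturbations of degree strictly less than $\deg P$. It is stable
under shifts and contains the relative actions. Within this class the leading
coefficient of the total potential is a non-zero constant. A shift relating two
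potentials on an open set is then determined by their next coefficients and
extends smoothly to $\Mc$, so the singular shifts of Sect.~2 do not occur.
Whether the corresponding algebras have vacuum states is not settled by our
results. It is for such algebras that the answer may depend on the dimension
and on the interaction, in the way envisaged in \cite{BF}.

\appendix
\section{Appendix}

We prove Lemma~\ref{l.trunc}. Let $\sigma:\Pi\to[0,1]$ be a smooth function of
$|Q|$ which vanishes for $|Q|\leq R$ and equals $1$ for $|Q|\geq R+1$. Let
$\kappa:\RR\to[0,1]$ be smooth, with support in $(-1,1)$ and $\kappa(0)=1$. We
define $ZQ$ by $ZQ(0)=Q(0)$, $(ZQ)'(0)=Q'(0)$ and
\[
 (ZQ)''(y)\doteq Q''(y)\;\kappa\Big(\int_0^y\! dz\,\sigma(Q^z)\Big)\,.
\]
This depends smoothly on $(Q,y)$ and has property (i).

For (ii), suppose that $(ZQ)''(y)\neq0$, so that the integral has modulus less
than $1$. Then either $|y|\leq1$, or there is some $z$ with $|y-z|\leq1$ and
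$|Q^z|<R+1$. Taylor's formula at $0$, respectively at $z$, gives
$|Q''(y)|\leq C_R\max(|Q|,R+1)$.

Under the hypothesis of (iii), $\sigma(Q^z)$ vanishes for $z$ between $0$ and
$z_0$. Hence $Z(Q^{z_0})$ and $(ZQ)^{z_0}$ have the same second derivative.
Moreover, $ZQ$ and $Q$ have the same value and the same first derivative at
$z_0$. So $Z(Q^{z_0})=(ZQ)^{z_0}$.

\medskip
The functions $M$ and $h$ are constructed on the quotient $\overline\Pi$ of
$\Pi$ by the polynomials of degree at most one, which ensures (i). On
$\overline\Pi$ the shifts act as a linear flow, and $|\cdot|$ is a Euclidean
norm. Let $n=\deg P\geq3$. Since $|P^y|\geq|P^{(n-1)}(y)|$, there is $Y>0$ with
$|P^y|>R$ for $|y|\geq Y$. Let $\Sigma$ be an open ball about $P$ in the affine
hyperplane $\{Q\in\overline\Pi : Q^{(n-1)}(0)=P^{(n-1)}(0)\}$. We take it so
small that all $Q\in\Sigma$ satisfy
\[
 |Q^y|>R\quad\text{for }Y\leq|y|\leq2Y\,,\qquad
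 Q^{(n)}(y)\neq0\quad\text{for }|y|\leq4Y\,.
\]
By the second condition, the flow is transversal to $\Sigma$ and $Q^{(n-1)}$ is
strictly monotone on $[-4Y,4Y]$. Therefore $(Q,y)\mapsto Q^y$ is a
diffeomorphism of $\Sigma\times(-2Y,2Y)$ onto an open set
$\Nc\subset\overline\Pi$.

Choose test functions $M_1$ on $\Sigma$ and $M_2$ on $(-2Y,2Y)$, with values in
$[0,1]$, such that $M_1(P)=1$ and $M_2=1$ on $[-Y,Y]$. Put
$M(Q^y)\doteq M_1(Q)\,M_2(y)$ on $\Nc$ and $M\doteq0$ elsewhere. Let $h$ be any
smooth function on $\overline\Pi$ with $h(Q^y)=-y$ on the compact set
$\supp M\subset\Nc$. Then $M(P)=1$ and $h(P)=0$.

Consider finally a segment of an orbit which stays in the ball $|\cdot|\leq R$.
If it misses $\Nc$, then $M$ vanishes on it. If it meets $\Nc$, the first
condition on $\Sigma$ confines it to $\{Q^y : |y|<Y\}$ for a single
$Q\in\Sigma$. There $M$ has the constant value $M_1(Q)$, and $h(Q^y)=-y$ if
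that value is not zero. This proves (iii). \qed

\end{document}
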